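\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hmax}{H^1_{max,L}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A short proof of the Auscher--Russ theorem on Hardy spaces of strongly Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be an elliptic operator in divergence form, with complex coefficients and Gaussian kernel estimates, on $\RR^n$ or on a strongly Lipschitz domain $\Omega$. Auscher and Russ proved that the Hardy space defined by the non-tangential maximal function of $e^{-tL^{1/2}}$ is $H^1(\RR^n)$, $H^1_r(\Omega)$ or $H^1_z(\Omega)$, according to the boundary condition. We give a short proof of their theorem, including the atomic decompositions on $\Omega$. It rests on one pointwise estimate, obtained from Taylor's formula and Caccioppoli's inequality. No square function, Carleson measure, tent space or duality theorem is used.

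\medskip
MSC 2020 classification numbers: 42B30, 42B25, 35J25.
\end{abstract}

\tableofcontents

\section{Introduction}

The Hardy space $H^1(\RR^n)$ can be described by smooth averages, by the non-tangential maximal function of the harmonic extension \cite{FS}, or by atoms \cite{Co,La}. On a domain $\Omega$ it has two natural counterparts: the space $H^1_r(\Omega)$ of restrictions, and the space $H^1_z(\Omega)$ of functions whose extension by zero is in $H^1(\RR^n)$. Their atomic theory goes back to \cite{Mi,CKS}.

Auscher and Russ \cite{AR} showed that both spaces are characterized by the non-tangential maximal function $f^*_L$ of $u(t)=e^{-tL^{1/2}}f$, where $L=-\operatorname{div}A\nabla$ is elliptic and satisfies suitable kernel estimates. The Dirichlet condition gives $H^1_r(\Omega)$ and the Neumann condition gives $H^1_z(\Omega)$. The difficulty is to recover $f$ from $f^*_L$. In \cite{AR}, a good-$\lambda$ inequality bounds an area integral by $f^*_L$. Quadratic estimates for $L$ then give Carleson measure bounds for $BMO$ functions, and one concludes by tent spaces and $VMO$--$H^1$ duality. The passage to interior atoms uses a right inverse of the divergence and Hardy's inequality.

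Area integrals are also the tool in the extension to Orlicz--Hardy spaces \cite{YY}. For self-adjoint operators, Song and Yan \cite{SY} and Bui, Duong and Ly \cite{BDL} construct atoms from the maximal function by Calder\'on's method, using the spectral theorem and finite speed of propagation. Bechtel and B\"ohnlein \cite{BB} treat non-self-adjoint operators on rough sets by duality. Their space is defined by a square function, and their maximal characterization concerns the self-adjoint case.

\emph{Can one go directly from $f^*_L$ to the smooth averages of $f$, without assuming self-adjointness?} One can. Since $u''=Lu$, Taylor's formula gives
\begin{equation}\label{taylor}
\int_\Omega f\varphi=\int_\Omega\big(2u(r)-u(2r)\big)\varphi
+\int_0^{2r}\min(s,2r-s)\int_\Omega A\nabla u(s)\cdot\nabla\varphi\,dy\,ds
\end{equation}
for every test function $\varphi$ allowed by the boundary condition. Caccioppoli's inequality controls $s\nabla u(s)$ on average by $f^*_L$. Hence, if $\varphi$ is a normalized bump around $x$, the right-hand side is at most a constant times $M\big((f^*_L)^\theta\big)(x)^{1/\theta}$, where $M$ is the Hardy--Littlewood operator and $\theta<1$. This function is integrable. On $\RR^n$ and in the Neumann case all bumps are allowed, so $f$ (extended by zero) is in $H^1(\RR^n)$ by definition. In the Dirichlet case one first cuts $f$ along Whitney cubes.

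Several ideas used here are older. Bounding smooth averages through $M$ and an exponent below $1$ is a device of \cite{FS}, also familiar from the div-curl lemma \cite{CLMS}. Wilson \cite{Wi} combined Green's formula with non-tangential control to decompose boundary values of harmonic functions into atoms. The closest result we know is due to Hofmann, Mitrea and Morris \cite{HMM} (see also \cite{KP}): if $v$ solves an elliptic equation in a half-space and the non-tangential maximal function of $\nabla v$ is in $L^p$, then the conormal derivative of $v$ is in $H^p$. Formally, $f$ is the conormal derivative of $v(t)=\int_t^\infty u$, but no bound on $\nabla v$ is available at the outset. The point of \eqref{taylor} is that it involves $s\nabla u$ instead. The localization to Whitney cubes is in the spirit of \cite{Mi}. Our treatment of interior atoms is a predual form of Jones's extension of $BMO$ functions \cite{Jo}. The estimates on individual atoms are standard, and are included for completeness.

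The only Hardy space theory we assume is the classical Theorem~\ref{classical} on $\RR^n$. We also use the maximal theorem, Whitney decompositions, and basic facts on analytic semigroups and Sobolev spaces. No result of \cite{AR} is used.

The paper is organized as follows. Sections~\ref{defs} and~\ref{statement} contain the definitions and the statement. The pointwise estimate is proved in Section~\ref{bumps} and the theorem in Section~\ref{proof}. After some consequences, Section~\ref{embeddings} compares the Hardy spaces that do not involve $L$. Two appendices verify routine facts on kernels and on Lipschitz domains.

\section{Hardy spaces on strongly Lipschitz domains}

We use the sup norm $|\cdot|$ on $\RR^n$ and write $Q(x,r)=\{y:|y-x|<r\}$. A cube $Q$ has centre $z_Q$ and radius $r_Q$, and we set $kQ=Q(z_Q,kr_Q)$ and $\psi_Q=|Q|^{-1}\one_Q$. Constants, including those implicit in $\lesssim$ and $\sim$, depend only on $n$, $\Omega$, $L$ and fixed cut-off functions. All inclusions between spaces are continuous.

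A \emph{graph domain} is the region above the graph of a Lipschitz function on $\RR^{n-1}$, in some orthonormal coordinates. A proper connected open set $\Omega\subset\RR^n$ is \emph{strongly Lipschitz} if it coincides with a graph domain near each boundary point and, outside some cube $Q_0$, with $\emptyset$, $\RR^n$ or a graph domain. Put $\delta(x)=\dist(x,\partial\Omega)$. We need three elementary properties, checked in Appendix~B.

\begin{lemma}\label{geometry}
Let $\Omega$ be strongly Lipschitz.
\begin{itemize}
\item[$(i)$] $|\{y\in Q(x,r):\delta(y)<s\}|\lesssim sr^{n-1}$ for $x\in\RR^n$ and $0<s\le r$.
\item[$(ii)$] Let $U=\Omega$ or $U=\RR^n\setminus\overline\Omega$. If $x\in\overline U$ and $0<r\le\diam U$, then $U\cap Q(x,r)$ contains a cube of radius $cr$.
\item[$(iii)$] For each $\Lambda$ there is $K$ with the following property. If $z,z'\in\Omega$ satisfy $\delta(z),\delta(z')\ge r$ and $|z-z'|\le\Lambda r$, they are joined by a path in $\Omega$ of length at most $Kr$ on which $\delta\ge r/K$.
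\end{itemize}
\end{lemma}

Let $\W$ be the family of maximal dyadic cubes $Q$ with $8Q\cap\partial\Omega=\emptyset$. These Whitney cubes partition $\RR^n$ up to a null set. We have $4r_Q\le\delta\le21r_Q$ on $4Q$, so the cubes $4Q$ have bounded overlap. Let $\W_\Omega$ consist of those contained in $\Omega$; the others lie outside $\overline\Omega$.

\subsection{The Hardy spaces and their atoms}\label{defs}

\paragraph{Definition of $H^1(\RR^n)$:}
Fix a real $\Phi\in C_c^\infty(Q(0,1))$ with integral $1$ and put $\Phi_r=r^{-n}\Phi(\cdot/r)$. A function $F\in L^1(\RR^n)$ is in $H^1(\RR^n)$ if
\[
\|F\|_{H^1}=\Big\|\sup_{r>0}|\Phi_r*F|\Big\|_1<\infty .
\]
An \emph{atom} on a cube $Q$ is a function $a$ supported in $Q$ with $\|a\|_2\le|Q|^{-1/2}$ and $\int a=0$.

\begin{theorem}[\cite{FS,Co,La}]\label{classical}
The space $H^1(\RR^n)$ does not depend on $\Phi$. It consists of the sums $F=\sum\lambda_ja_j$, where the $a_j$ are atoms and $\sum|\lambda_j|<\infty$, and $\|F\|_{H^1}\sim\inf\sum|\lambda_j|$.
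\end{theorem}

\paragraph{Definition of $H^1_r(\Omega)$ and $H^1_z(\Omega)$:}
The space $H^1_r(\Omega)$ consists of the restrictions to $\Omega$ of functions in $H^1(\RR^n)$, with the quotient norm. The space $H^1_z(\Omega)$ consists of the functions whose extension by zero is in $H^1(\RR^n)$, with the norm of that extension.

\paragraph{Definition of $H^1_{r,a}(\Omega)$ and $H^1_{z,a}(\Omega)$:}
A cube $Q$ has \emph{type $(a)$} if $4Q\subset\Omega$. It has \emph{type $(b)$} if $2Q\subset\Omega$ and $4Q$ meets $\partial\Omega$. A type $(a)$ atom is an atom on a type $(a)$ cube. A type $(b)$ atom is a function $a$ supported in a type $(b)$ cube $Q$ with $\|a\|_2\le|Q|^{-1/2}$; no cancellation is required. The space $H^1_{z,a}(\Omega)$ consists of the sums $\sum\lambda_ja_j$ with $\sum|\lambda_j|<\infty$ and all $a_j$ of type $(a)$. Allowing both types gives $H^1_{r,a}(\Omega)$. In each case the norm is $\inf\sum|\lambda_j|$.

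\medskip

All these norms are countably subadditive on series converging in $L^1$. So is the maximal norm defined below. An inclusion of an atomic space therefore only has to be checked on atoms.

Each $Q\in\W_\Omega$ has type $(a)$. It also lies in the type $(b)$ cube $Q(z_Q,\delta(z_Q)/3)$, which has comparable size. Hence
\begin{equation}\label{typeb}
\|g\|_{H^1_{r,a}}\lesssim|Q|^{1/2}\|g\|_2\qquad\text{if $g$ is supported in $Q\in\W_\Omega$.}
\end{equation}
The next statement does not involve $L$. It is proved in Section~\ref{embeddings}.

\begin{proposition}\label{equalities}
Let $\Omega$ be strongly Lipschitz.
\begin{itemize}
\item[$(i)$] $H^1_r(\Omega)\subset H^1_{r,a}(\Omega)$, with equality if $\RR^n\setminus\Omega$ is unbounded.
\item[$(ii)$] $H^1_z(\Omega)=H^1_{z,a}(\Omega)$ if $\Omega$ is unbounded.
\end{itemize}
\end{proposition}

\subsection{The maximal space and the main result}\label{statement}

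Let $\Omega$ be $\RR^n$ or strongly Lipschitz. Let $A$ be a bounded measurable complex $n\times n$ matrix function such that $\operatorname{Re}A(x)\xi\cdot\overline\xi\ge\kappa|\xi|^2$ for some $\kappa>0$ and all $\xi\in\CC^n$. Take $V=W^{1,2}_0(\Omega)$ (Dirichlet condition) or $V=W^{1,2}(\Omega)$ (Neumann condition). Let $L$ be the maximal accretive operator on $L^2(\Omega)$ associated with the form $\int_\Omega A\nabla u\cdot\overline{\nabla v}$ on $V$, and put $P_t=e^{-tL^{1/2}}$.

\paragraph{Definition of $(G_\infty)$:}
The operator $e^{-tL}$ has a kernel $K_t$, and there are $C,\alpha>0$ and $\mu\in(0,1]$ such that, for all $t>0$,
\begin{align}
|K_t(x,y)|&\le Ct^{-n/2}e^{-\alpha|x-y|^2/t}&&\text{for a.e. }x,y\in\Omega,\label{gauss}\\
|K_t(x,y)-K_t(x,y')|&\le Ct^{-(n+\mu)/2}|y-y'|^\mu&&\text{for all }x,y,y'\in\Omega.\label{holder}
\end{align}

We assume $(G_\infty)$ from now on. By subordination (Appendix~A), $P_t$ has a kernel $p_t$ such that, for $x\in\Omega$ and $y,y'\in\overline\Omega$,
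\begin{equation}\label{poisson}
|p_t(x,y)|\lesssim\frac{t}{(t+|x-y|)^{n+1}},\qquad
|p_t(x,y)-p_t(x,y')|\lesssim\frac{|y-y'|^\mu}{t^{n+\mu}} .
\end{equation}

\paragraph{Definition of $\Hmax(\Omega)$:}
If $(1+|y|)^{-n-1}f(y)$ is integrable on $\Omega$, set
\[
f^*_L(x)=\sup_{t>0}\|P_tf\|_{L^\infty(\Omega\cap Q(x,t))},\qquad x\in\Omega .
\]
Then $f\in\Hmax(\Omega)$ if $f^*_L\in L^1(\Omega)$, and its norm is $\|f^*_L\|_1$. Another aperture for the cones would only change numerical constants in what follows.

\medskip

The following is the main theorem of \cite{AR} (Theorem~4 in the arXiv version).

\begin{theorem}\label{main}
Assume $(G_\infty)$.
\begin{itemize}
\item[$(a)$] If $\Omega=\RR^n$, then $\Hmax(\RR^n)=H^1(\RR^n)$.
\item[$(b)$] Under the Dirichlet condition, if $\Omega$ is strongly Lipschitz and $\RR^n\setminus\Omega$ is unbounded, then $H^1_{r,a}(\Omega)=\Hmax(\Omega)=H^1_r(\Omega)$.
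\item[$(c)$] Under the Neumann condition, if $\Omega$ is strongly Lipschitz and unbounded, then $H^1_{z,a}(\Omega)=\Hmax(\Omega)=H^1_z(\Omega)$.
\end{itemize}
\end{theorem}

Besides \eqref{poisson}, we need two routine facts about $P_t$, also checked in Appendix~A.

\begin{lemma}\label{semigroup}
\begin{itemize}
\item[$(i)$] Let $f\in\Hmax(\Omega)$ and $u(t)=P_tf$. Then $\|f\|_1\le\|f^*_L\|_1$, and $u(t)\to f$ in $L^1$ on bounded subsets of $\Omega$ as $t\to0$. Moreover, $u\in C^\infty((0,\infty);V)$ and
\begin{equation}\label{equation}
\int_\Omega u''(t)\,\overline v=\int_\Omega A\nabla u(t)\cdot\overline{\nabla v},\qquad v\in V,\ t>0 .
\end{equation}
\item[$(ii)$] Under the Dirichlet condition, $p_t(\cdot,y_0)=0$ a.e.\ for all $t>0$ and $y_0\in\partial\Omega$.
\end{itemize}
\end{lemma}

\subsection{Smooth averages and maximal functions}\label{bumps}

Fix $f\in\Hmax(\Omega)$, put $u(t)=P_tf$, and extend $f^*_L$ by zero outside $\Omega$. Define on $\RR^n$
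\[
G=\big(M((f^*_L)^\theta)\big)^{1/\theta},\qquad\theta=\frac{2n}{2n+1}.
\]
Since $M$ is bounded on $L^{1/\theta}(\RR^n)$, we have $\|G\|_1\lesssim\|f^*_L\|_1$.

\begin{lemma}\label{key}
Let $x\in\RR^n$ and $0<r\le\diam\Omega$. Let $\varphi\in C_c^\infty(Q(x,r))$ be real, with $|\varphi|+r|\nabla\varphi|\le r^{-n}$ and $\varphi|_\Omega\in V$. Then
\[
\Big|\int_\Omega f\varphi\Big|\lesssim G(x).
\]
\end{lemma}

\begin{proof}
We first recall Caccioppoli's inequality. Write $\overline\nabla=(\nabla,\partial_s)$ and let $\eta\in C_c^\infty(\RR^n\times(0,\infty))$ be real. Under either boundary condition, $v=\eta(\cdot,s)^2u(s)$ belongs to $V$. Insert it in \eqref{equation} and integrate by parts in $s$. This gives, with integrals over $\Omega\times(0,\infty)$,
\[
\iint A\nabla u\cdot\overline{\nabla(\eta^2u)}+\partial_su\,\overline{\partial_s(\eta^2u)}=0 .
\]
By ellipticity and the Cauchy--Schwarz inequality,
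\begin{equation}\label{cacc}
\iint\eta^2|\overline\nabla u|^2\lesssim\iint|u|^2|\overline\nabla\eta|^2 .
\end{equation}

Now let $h(s)=\int_\Omega u(s)\varphi$. By Lemma~\ref{semigroup}, $h(s)\to\int_\Omega f\varphi$ as $s\to0$, and $h''(s)=\int_\Omega A\nabla u(s)\cdot\nabla\varphi$. For $\varepsilon>0$, Taylor's formula reads
\[
h(\varepsilon)=2h(r+\varepsilon)-h(2r+\varepsilon)+\int_0^{2r}\min(s,2r-s)\,h''(s+\varepsilon)\,ds .
\]
Letting $\varepsilon\to0$, we get
\begin{equation}\label{three}
\Big|\int_\Omega f\varphi\Big|\le2|h(r)|+|h(2r)|+\int_0^{2r}s|h''(s)|\,ds .
\end{equation}

Fix $0<t\le r$. Take a maximal $t/4$-separated set $\{y_j\}$ in $\Omega\cap Q(x,r)$. The cubes $Q_j=Q(y_j,t/4)$ cover $\Omega\cap Q(x,r)$, have bounded overlap and lie in $Q(x,2r)$. By Lemma~\ref{geometry}$(ii)$, $|Q_j\cap\Omega|\sim t^n$. Put $m_j=\inf_{Q_j\cap\Omega}f^*_L$. Since $\theta<1$ and $n/\theta=n+\frac12$,
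\begin{equation}\label{sum}
\sum_jm_j\le\Big(\sum_jm_j^\theta\Big)^{1/\theta}
\lesssim\Big(t^{-n}\int_{Q(x,2r)}(f^*_L)^\theta\Big)^{1/\theta}
\lesssim\Big(\frac rt\Big)^{n+\frac12}G(x).
\end{equation}
If $s>3t/4$, then $2Q_j\subset Q(z,s)$ for every $z\in Q_j$. Hence
\begin{equation}\label{cone}
|u(s)|\le m_j\quad\text{a.e. on }2Q_j\cap\Omega .
\end{equation}
For $t=r$, \eqref{sum} and \eqref{cone} give $|h(r)|+|h(2r)|\lesssim\sum m_j\lesssim G(x)$.

For general $t$, apply \eqref{cacc} with $\eta$ equal to $1$ on $Q_j\times(t,2t)$, supported in $2Q_j\times(3t/4,3t)$, and such that $|\overline\nabla\eta|\lesssim1/t$. With \eqref{cone} and the Cauchy--Schwarz inequality, this yields
\[
\int_t^{2t}\!\!\int_{Q_j\cap\Omega}s|\nabla u|\,dy\,ds\lesssim t^{n+1}m_j .
\]
Since $|\nabla\varphi|\le r^{-n-1}$, it follows from \eqref{sum} that
\[
\int_t^{2t}s|h''(s)|\,ds\lesssim\Big(\frac tr\Big)^{n+1}\sum_jm_j\lesssim\Big(\frac tr\Big)^{1/2}G(x).
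\]
Sum over $t=2^{-k}r$, $k\ge0$, and use \eqref{three}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}

By Proposition~\ref{equalities}, it is enough to prove the following inclusions.

\paragraph{$\Hmax(\Omega)\subset H^1_z(\Omega)$ in cases $(a)$ and $(c)$:}
Here $H^1_z(\RR^n)$ means $H^1(\RR^n)$. Let $F$ be the extension of $f$ by zero. We have $V=W^{1,2}(\Omega)$ and $\diam\Omega=\infty$. So Lemma~\ref{key} applies to a fixed multiple of $\Phi_r(x-\cdot)$ for all $x\in\RR^n$ and $r>0$. Thus $\sup_r|\Phi_r*F|\lesssim G$, and $\|F\|_{H^1}\lesssim\|f^*_L\|_1$.

\paragraph{$\Hmax(\Omega)\subset H^1_{r,a}(\Omega)$ in case $(b)$:}
Let $(\eta_Q)_{Q\in\W_\Omega}$ be a Whitney partition of unity on $\Omega$, with $\eta_Q\in C_c^\infty(2Q)$, $0\le\eta_Q\le1$ and $|\nabla\eta_Q|\lesssim1/r_Q$. Write
\[
f=\sum_Qg_Q+\sum_Qc_Q\psi_Q,\qquad c_Q=\int\eta_Qf,\qquad g_Q=\eta_Qf-c_Q\psi_Q .
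\]
By \eqref{typeb}, the second sum has $H^1_{r,a}$ norm $\lesssim\sum|c_Q|\le\|f\|_1$.

The function $g_Q$ is supported in $2Q$ and has mean zero, and $|c_Q|+\|g_Q\|_1\lesssim\int_{2Q}|f|$. If $r\le r_Q$, then $\Phi_r*g_Q$ vanishes outside $3Q$. The test function $\eta_Q\Phi_r(x-\cdot)$ belongs to $C_c^\infty(\Omega)\subset V$, so Lemma~\ref{key} gives
\[
|\Phi_r*g_Q(x)|\lesssim\big(G(x)+|c_Q|/|Q|\big)\one_{3Q}(x).
\]
If $r>r_Q$, then $\Phi_r*g_Q(x)=0$ unless $|x-z_Q|<3r$, and the cancellation of $g_Q$ gives
\[
|\Phi_r*g_Q(x)|\lesssim\frac{r_Q}{(r_Q+|x-z_Q|)^{n+1}}\,\|g_Q\|_1 .
\]
Therefore $\|g_Q\|_{H^1}\lesssim\int_{3Q}(G+|f|)$. By bounded overlap, $\sum g_Q$ belongs to $H^1(\RR^n)$ with norm $\lesssim\|f^*_L\|_1$. Its restriction to $\Omega$ is in $H^1_r(\Omega)\subset H^1_{r,a}(\Omega)$.

\paragraph{The atomic spaces are contained in $\Hmax(\Omega)$:}
Let $a$ be an atom in case $(a)$, an atom of either type in case $(b)$, or a type $(a)$ atom in case $(c)$. Let $R=Q(z,r)$ be its cube. We show that $\|a^*_L\|_1\lesssim1$. By \eqref{poisson}, $a^*_L\lesssim Ma$, so
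\[
\int_{8R\cap\Omega}a^*_L\lesssim|R|^{1/2}\|a\|_2\le1 .
\]
Take $y_0=z$ if $a$ has mean zero, and $y_0\in4R\cap\partial\Omega$ otherwise. By cancellation or by Lemma~\ref{semigroup}$(ii)$,
\[
P_ta(x')=\int_R\big(p_t(x',y)-p_t(x',y_0)\big)a(y)\,dy\qquad\text{for a.e. }x'\in\Omega .
\]
Let $x\in\Omega\setminus8R$ and $|x'-x|<t$. For $y\in4R$ we have $t+|x'-y|\ge|x-z|/2$. The two bounds in \eqref{poisson}, together with $\|a\|_1\le1$, give
\[
|P_ta(x')|\lesssim\min\Big(\frac t{|x-z|^{n+1}},\frac{r^\mu}{t^{n+\mu}}\Big)
\le\frac{r^\nu}{|x-z|^{n+\nu}},\qquad\nu=\frac\mu{n+1+\mu}.
\]
The last step takes the geometric mean in which the powers of $t$ cancel. The integral of this bound outside $8R$ is a constant. This completes the proof of Theorem~\ref{main}.\qed

\subsection{Two consequences of the proof}

The inclusions of $\Hmax(\Omega)$ in the other spaces use only the size estimate \eqref{gauss}. The regularity \eqref{holder} is needed only for the converse inclusions.

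In case $(b)$, the hypothesis on $\RR^n\setminus\Omega$ serves only to show that $H^1_{r,a}(\Omega)\subset H^1_r(\Omega)$. Thus, under the Dirichlet condition and \eqref{gauss}, the inclusion $\Hmax(\Omega)\subset H^1_{r,a}(\Omega)$ holds for exterior domains as well. This is the inclusion left open after Theorem~4 in the arXiv version of \cite{AR}. For related results in the self-adjoint case, see \cite{BDL}.

\subsection{Embeddings between the Hardy spaces}\label{embeddings}

We prove Proposition~\ref{equalities}. Let $a$ be an atom of $\RR^n$ on a cube $R=Q(x,r)$ that is not of type $(a)$. We claim that
\begin{equation}\label{cut}
\sum_{Q\in\W_\Omega}|Q|^{1/2}\|a\one_Q\|_2\lesssim1 .
\end{equation}
The sum vanishes if $R$ misses $\Omega$. Otherwise $4R$ meets $\partial\Omega$, so the Whitney cubes meeting $R$ lie in $CR$. The claim then follows from the Cauchy--Schwarz inequality.

\paragraph{Assertion $(i)$:}
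We follow \cite{CKS,AR}. By \eqref{typeb} and \eqref{cut}, the restriction to $\Omega$ of any atom has bounded $H^1_{r,a}$ norm. Theorem~\ref{classical} gives $H^1_r(\Omega)\subset H^1_{r,a}(\Omega)$.

Conversely, suppose that $\RR^n\setminus\Omega$ is unbounded. Type $(a)$ atoms are atoms of $\RR^n$. If $a$ is a type $(b)$ atom on $R$, Lemma~\ref{geometry}$(ii)$ provides a cube $S\subset5R\setminus\overline\Omega$ with $r_S\sim r_R$. Then $a-(\int a)\psi_S$ extends $a$ and is a bounded multiple of an atom on $5R$.

\paragraph{Assertion $(ii)$:}
The inclusion $H^1_{z,a}(\Omega)\subset H^1_z(\Omega)$ follows from Theorem~\ref{classical}. For the converse, we first estimate the cost of moving a unit mass inside $\Omega$.

\begin{lemma}\label{chain}
Let $\Omega$ be unbounded, and let $S,T$ be type $(a)$ cubes contained in a common cube of radius $\rho$. Then
\[
\|\psi_S-\psi_T\|_{H^1_{z,a}}\lesssim\log(2\rho/r_S)+\log(2\rho/r_T).
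\]
\end{lemma}

\begin{proof}
Suppose first that $r_S\sim r_T\sim\rho$. By Lemma~\ref{geometry}$(iii)$, there are $\varepsilon\sim\rho$, with $\varepsilon\le\min(r_S,r_T)$, and points $z_0=z_S,z_1,\dots,z_m=z_T$ of $\Omega$ such that $m\lesssim1$, $|z_{i+1}-z_i|\le\varepsilon$ and $\delta(z_i)\ge10\varepsilon$. In the list
\[
S,\ Q(z_0,\varepsilon),\ \dots,\ Q(z_m,\varepsilon),\ T,
\]
any two consecutive cubes lie in a common type $(a)$ cube of comparable size. So the difference of their normalized indicator functions is a bounded multiple of a type $(a)$ atom, and $\|\psi_S-\psi_T\|_{H^1_{z,a}}\lesssim1$.

In general, put $S_0=S$. For $j\ge1$, Lemma~\ref{geometry}$(ii)$ gives a type $(a)$ cube $S_j\subset2^jS$ of radius $\sim2^jr_S$. Stop at the first $j$ with $2^jr_S\ge\rho$, and do the same for $T$. Apply the first case to consecutive cubes in each sequence, and then to the two last cubes.
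\end{proof}

To each $Q\in\W$ we attach a type $(a)$ cube $Q^*\subset CQ$ of comparable radius. We take $Q^*=Q$ if $Q\in\W_\Omega$. Otherwise we apply Lemma~\ref{geometry}$(ii)$ at a point of $\partial\Omega$ nearest to $z_Q$. Define
\[
EF=F\one_\Omega+\sum_{Q\in\W\setminus\W_\Omega}\Big(\int_QF\Big)\psi_{Q^*}.
\]
This operator is bounded from $L^1(\RR^n)$ to $L^1(\Omega)$, and $EF=F$ if $F$ vanishes outside $\Omega$. By Theorem~\ref{classical}, it suffices to prove that $\|Ea\|_{H^1_{z,a}}\lesssim1$ for every atom $a$.

Let $R=Q(x,r)$ be the cube of $a$. If $R$ has type $(a)$, then $Ea=a$ and we are done. Otherwise put $\rho=r+\delta(x)$, so that $\delta\le\rho$ on $R$. Whenever $Q\in\W$ meets $R$, the cube $Q^*$ lies in $Q(x,C\rho)$. By Lemma~\ref{geometry}$(ii)$, $Q(x,C\rho)$ also contains a type $(a)$ cube $T$ with $r_T\sim\rho$. Since $\int a=0$,
\[
Ea=\sum_{Q\in\W_\Omega}\Big(a\one_Q-\Big(\int_Qa\Big)\psi_Q\Big)
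+\sum_{Q\in\W}\Big(\int_Qa\Big)(\psi_{Q^*}-\psi_T).
\]
Each term of the first sum is $|Q|^{1/2}\|a\one_Q\|_2$ times a type $(a)$ atom, so this sum is controlled by \eqref{cut}. By Lemma~\ref{chain}, and because $r_{Q^*}\sim\delta$ on $Q$, the $H^1_{z,a}$ norm of the second sum is at most a constant times
\[
\int_R|a|\log\frac{2\rho}\delta\le\Big(\frac1{|R|}\int_R\log^2\frac{2\rho}\delta\Big)^{1/2}.
\]
If $\delta(x)\ge2r$, then $\delta\ge\rho/3$ on $R$ and this quantity is bounded. If $\delta(x)<2r$, then $\rho\le3r$. By Lemma~\ref{geometry}$(i)$, the part of $R$ where $\delta<2^{-k}r$ has measure $\lesssim2^{-k}|R|$, and the quantity is again bounded.\qed

\section*{Appendix A: The Poisson kernel}
\addcontentsline{toc}{section}{Appendix A: The Poisson kernel}

We use three standard facts on maximal accretive operators \cite{Ha}. The semigroup $P_t$ is analytic on $L^2(\Omega)$. Its adjoint is the Poisson semigroup of $L^*$. Finally,
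\[
P_t=\frac1{\sqrt\pi}\int_0^\infty e^{-t^2L/(4s)}e^{-s}s^{-1/2}\,ds .
\]

\paragraph{Proof of \eqref{poisson}:}
By continuity in $y$, we may assume that \eqref{gauss} holds everywhere, after changing $K_t(x,\cdot)$ for $x$ in a null set. Inserting \eqref{gauss} and \eqref{holder} in the formula above gives, respectively, the bounds
\[
Ct^{-n}\big(1+4\alpha|x-y|^2/t^2\big)^{-(n+1)/2}\qquad\text{and}\qquad Ct^{-n-\mu}|y-y'|^\mu .
\]
By the second one, $p_t(x,\cdot)$ extends continuously to $\overline\Omega$, with the same bounds.

\paragraph{Proof of Lemma \ref{semigroup}$(i)$:}
Let $w(y)=(1+|y|)^{-n-1}$. The convolution of the classical Poisson kernels at heights $t$ and $1$ is the kernel at height $1+t$. So the first bound in \eqref{poisson} shows that the operators $P_t$, $0<t\le1$, are uniformly bounded on $L^1(\Omega,w\,dy)$. The space $L^2(\Omega)$ embeds continuously and densely in $L^1(\Omega,w\,dy)$, and $P_t\to I$ strongly on $L^2(\Omega)$. Hence $u(t)\to f$ in $L^1(\Omega,w\,dy)$. As $|u(t)|\le f^*_L$ at the Lebesgue points of $u(t)$, we get $|f|\le f^*_L$ a.e., and in particular $f\in L^1(\Omega)$.

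The same kernel bound shows that $P_s$ maps $L^1$ boundedly into $L^1\cap L^2$. By density, the semigroup law holds on $L^1$. Thus $u(s+t)=P_tu(s)$ with $u(s)\in L^2$. By analyticity, $u$ is smooth on $(0,\infty)$ with values in $\mathcal D(L)\subset V$, and $u''=Lu$. This is \eqref{equation}.

\paragraph{Proof of Lemma \ref{semigroup}$(ii)$:}
Let $g$ be bounded with bounded support. The function $P_t^*g(y)=\int_\Omega\overline{p_t(x,y)}g(x)\,dx$ is continuous on $\overline\Omega$ by \eqref{poisson}. It also belongs to $\mathcal D(L^*)\subset W^{1,2}_0(\Omega)$, so its trace on the Lipschitz boundary is zero. Hence $P_t^*g(y_0)=0$ for every $y_0\in\partial\Omega$. As $g$ is arbitrary, $p_t(\cdot,y_0)=0$ a.e.

\section*{Appendix B: Geometry of the domain}
\addcontentsline{toc}{section}{Appendix B: Geometry of the domain}

We prove Lemma~\ref{geometry}. By compactness, $\partial\Omega$ is contained in finitely many Lipschitz graphs. Moreover, there is $r_0>0$ such that, in each cube of radius $r_0$, $\Omega$ coincides with $\emptyset$, $\RR^n$ or a graph domain.

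\paragraph{Assertion $(i)$:}
A point with $\delta<s$ lies within vertical distance $Cs$ of one of these graphs. Apply Fubini's theorem to each graph.

\paragraph{Assertion $(ii)$:}
The statement is trivial for $\RR^n$. For a graph domain, it follows by moving $x$ upwards by a small multiple of $r$. The exterior of a graph domain is again a graph domain. This settles the case $r\le r_0$, and hence, after decreasing $c$, any bounded range of $r$.

If $U$ is unbounded, it coincides outside $Q_0$ with a set $D$ that is $\RR^n$ or a graph domain, and $x$ is at bounded distance from $D$. For large $r$, the set $D\cap Q(x,r)$ therefore contains a cube of radius $cr$. One of its corner subcubes of radius $cr/4$ misses $Q_0$, and so lies in $U$.

\paragraph{Assertion $(iii)$:}
The statement holds, with a constant $K_1\ge\Lambda$, in three model domains. In $\RR^n$, take the segment. In a graph domain, go up by $C\Lambda r$, cross along a segment, and come down. In $\RR^n\setminus\{0\}$ with $n\ge2$, take a radial segment followed by a shortest circular arc.

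If $\Omega$ coincides with a model in $Q(z,(K_1+2)r)$, the path of the model works for $\Omega$. This is the case when $r$ is small, and also when that cube misses $Q_0$.

Large values of $r$ occur only if $\Omega$ is unbounded. Let $D$ be the graph domain that coincides with $\Omega$ outside $Q_0$, or let $D=\RR^n\setminus\{0\}$ if $\Omega$ has bounded complement (which forces $n\ge2$). The functions $\dist(\cdot,\RR^n\setminus\Omega)$ and $\dist(\cdot,\RR^n\setminus D)$ differ by a bounded amount. So, for large $r$, the path in $D$ given by the parameters $r/2$ and $2\Lambda$ works for $\Omega$, with a larger constant.

In the remaining case, $r$ lies in a fixed compact subinterval of $(0,\infty)$, and $z,z'$ lie in a fixed compact subset of $\Omega$. Since $\Omega$ is open and connected, they are joined by a path of bounded length inside another fixed compact subset of $\Omega$.\qed

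\begin{thebibliography}{99}

\bibitem{AR} P. Auscher and E. Russ, \emph{Hardy spaces and divergence operators on strongly Lipschitz domains of $\RR^n$}, J. Funct. Anal. 201 (2003), 148--184; arXiv:math/0201301.

\bibitem{BB} S. Bechtel and T. B\"ohnlein, \emph{Hardy spaces adapted to elliptic operators on open sets}, arXiv:2311.13316.

\bibitem{BDL} T. A. Bui, X. T. Duong and F. K. Ly, \emph{Maximal function characterizations for Hardy spaces on spaces of homogeneous type with finite measure and applications}, arXiv:1804.01347.

\bibitem{CKS} D.-C. Chang, S. G. Krantz and E. M. Stein, \emph{$H^p$ theory on a smooth domain in $\RR^N$ and elliptic boundary value problems}, J. Funct. Anal. 114 (1993), 286--347.

\bibitem{Co} R. R. Coifman, \emph{A real variable characterization of $H^p$}, Studia Math. 51 (1974), 269--274.

\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, \emph{Compensated compactness and Hardy spaces}, J. Math. Pures Appl. 72 (1993), 247--286.

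\bibitem{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. 129 (1972), 137--193.

\bibitem{Ha} M. Haase, \emph{The Functional Calculus for Sectorial Operators}, Birkh\"auser, 2006.

\bibitem{HMM} S. Hofmann, M. Mitrea and A. J. Morris, \emph{The method of layer potentials in $L^p$ and endpoint spaces for elliptic operators with $L^\infty$ coefficients}, arXiv:1311.4783.

\bibitem{Jo} P. W. Jones, \emph{Extension theorems for BMO}, Indiana Univ. Math. J. 29 (1980), 41--66.

\bibitem{KP} C. E. Kenig and J. Pipher, \emph{The Neumann problem for elliptic equations with non-smooth coefficients}, Invent. Math. 113 (1993), 447--509.

\bibitem{La} R. H. Latter, \emph{A characterization of $H^p(\RR^n)$ in terms of atoms}, Studia Math. 62 (1978), 93--101.

\bibitem{Mi} A. Miyachi, \emph{$H^p$ spaces over open subsets of $\RR^n$}, Studia Math. 95 (1990), 205--228.

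\bibitem{SY} L. Song and L. Yan, \emph{A maximal function characterization for Hardy spaces associated to nonnegative self-adjoint operators satisfying Gaussian estimates}, Adv. Math. 287 (2016), 463--484; see also arXiv:1605.07701.

\bibitem{Wi} J. M. Wilson, \emph{On the atomic decomposition for Hardy spaces}, Pacific J. Math. 116 (1985), 201--207.

\bibitem{YY} D. Yang and S. Yang, \emph{Real-variable characterizations of Orlicz--Hardy spaces on strongly Lipschitz domains of $\RR^n$}, arXiv:1107.3267; see also arXiv:1107.2971.

\end{thebibliography}

\end{document}
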